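# Induced components of wired spanning forests: recurrence, resistance and resampling on general graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a vertex-transitive graph, the subgraphs induced by the trees of the wired uniform spanning forest are transient if the volume growth has degree 3, 4 or 5, and recurrent otherwise. We deduce this from criteria that need no symmetry and that also give recurrence of finite unions of trees. We find the order of the resistance to the $n$th ray vertex in $\mathbb Z^d$ for $5\le d\le8$, answering a question of Lyons, Peres and Sun. We also remove unimodularity from their linear-resistance theorem and prove their resampling conjecture for all locally finite graphs.

## 1. Introduction

Let $G=(V,E)$ be an infinite, connected, locally finite graph, and let $F$ be its wired uniform spanning forest (WSF). An *induced component* is the subgraph of $G$ induced by the vertices of a tree of $F$. Write $H_o$ for the induced component containing $o$, and $\overline F$ for the union of all induced components.

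When the tree of $o$ has one end, let $\gamma=(\gamma_0=o,\gamma_1,\dots)$ be its ray and put $R_n=R^{H_o}(o,\gamma_n)$. Here
$$R^H(x,y)^{-1}=\inf\{\mathcal E_H(f):f(x)=1,\ f(y)=0\},\qquad \mathcal E_H(f)=\sum_{\{u,v\}\in E(H)}(f(u)-f(v))^2 .$$

### Previous results

Lyons, Peres and Sun [LPS] proved the following.

- Induced components are recurrent on $\mathbb Z^d$ for $d\ge8$, and on transitive graphs of growth at least $r^8$.
- On unimodular transitive graphs of growth at least $r^9$, $\liminf R_n/n>0$ almost surely.
- If the trees of $F$ are one-ended, resampling a WSF in each induced component preserves the law of $F$.

They asked about recurrence for $d=5,6,7$ and about the growth of $R_n$ for $5\le d\le 8$. They expected unimodularity to be unnecessary, and they conjectured that resampling holds on every graph.

Li, Liu and Peres [LLP] recently settled the first question: on $\mathbb Z^d$, induced components are transient for $d=5$ and recurrent for $d\ge6$. They also found the return exponents. In place of $R_n$, they estimated the resistance $\mathcal R_r$ in $H_o$ from $o$ to the complement of $[-r,r]^d$. It has order $\log r$, $r$ and $r^2/\log r$ for $d=6,7,8$, both in probability and in mean.

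### New results

Let $p_t$ be the transition kernel of simple random walk on $G$. Write $|x-y|$ for graph distance and $B(x,r)$ for balls. For real $d$, consider the conditions
$$(\mathrm U_d)\quad \sup_{x,y}p_t(x,y)\le Ct^{-d/2}\ \ (t\ge1),\qquad\qquad(\mathrm V_d)\quad\sup_x|B(x,r)|\le Cr^d\ \ (r\ge1).$$

**Theorem 1.** Let $G$ have bounded degree.

(a) If $(\mathrm U_6)$ holds, then almost surely the subgraph induced by any finite union of trees of $F$ has only recurrent components.

(b) If $(\mathrm U_d)$ and $(\mathrm V_d)$ hold for some $d\in(4,6)$, then almost surely every induced component is transient.

Part (a) strengthens the known result even on $\mathbb Z^6$, $\mathbb Z^7$ and $\mathbb Z^8$, where any two trees are joined by infinitely many lattice edges [BKPS].

By the theorems of Gromov and Trofimov, a transitive graph either has $|B(o,r)|\asymp r^d$ for an integer $d$, or has $|B(o,r)|/r^k\to\infty$ for every $k$. In the second case we set $d=\infty$. We call $d$ the *growth degree*.

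**Corollary 2.** On a vertex-transitive graph, almost surely all induced components are transient if the growth degree is $3$, $4$ or $5$. For every other growth degree, almost surely all are recurrent.

*Proof.* Growth at least $r^k$ implies $(\mathrm U_k)$ [LP, Corollary 6.32], so Theorem 1 covers $d\ge5$. For $d\le4$ the forest is connected [BLPS, §9]. Then $H_o=G$, which is recurrent exactly when $d\le2$. ∎

Write $R_n\asymp_{\mathbb P}a_n$ if both $R_n/a_n$ and $a_n/R_n$ are tight.

**Theorem 3.** Let $G$ be vertex-transitive with growth degree $d$.

(a) For $d=5,6,7$ respectively, $R_n\asymp_{\mathbb P}1$, $\ R_n\asymp_{\mathbb P}\log n$ and $R_n\asymp_{\mathbb P}\sqrt n$.

(b) For $d=8$, $\mathbb E[1/R_n]\le C(\log n)/n$ for $n\ge2$. On $\mathbb Z^8$, $R_n\asymp_{\mathbb P}n/\log n$.

(c) For $9\le d\le\infty$, $\liminf R_n/n>0$ almost surely, whether or not $G$ is unimodular.

**Theorem 4.** On every infinite, connected, locally finite graph, almost surely no induced component has a nonconstant harmonic function of finite energy. Given $\overline F$, the forest $F$ consists of independent WSFs of the components of $\overline F$.

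The upper bound in Theorem 3(b) is proved only for $\mathbb Z^8$. It is the only place where a result of [LLP] is used.

We do use two ideas of [LLP]: tracing the walk on the ray, and converting resistance into adjacency of trees in the forest wired at $o$. Our main new tools are a hitting estimate that needs only $(\mathrm U_d)$ and $(\mathrm V_d)$ (Section 5), and the resampling of a segment of the tree (Section 6). The cutoff in the proof of Theorem 4 is inspired by the work of Benjamini, Gurel-Gurevich and Lyons on random walk traces [BGL].

## 2. Preliminaries

### Rooted forests

Let $G$ be transient. For $Z\subset V$, let $\mathbb P^Z$ be the law of the forest generated by Wilson's algorithm rooted at $Z$ and infinity. Each vertex outside $Z$ carries an arrow to a neighbour. The law $\mathbb P=\mathbb P^\varnothing$ is that of the oriented WSF [BLPS, Theorem 5.1]. For an exhaustion $(V_N)$, the law $\mathbb P^Z$ is the weak limit of the uniform acyclic assignment of arrows to $V_N\setminus Z$.

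The *forward path* of a vertex follows the arrows. Let $\mathrm{Past}(x)$ be the set of vertices whose forward paths contain $x$. For a root $z$, write $S_z=\mathrm{Past}(z)$. The *depth* of $v\in S_z$ is the length of its forward path. We use three standard facts.

**(W)** Given finitely many successively revealed forward paths, the remaining arrows have law $\mathbb P^{Z'}$, where $Z'$ is the union of $Z$ and those paths.

**(M)** If $z\in Z$, then $S_z$ under $\mathbb P^Z$ is stochastically dominated by $S_z$ under $\mathbb P^z$. Indeed, identifying more vertices with the root stochastically decreases the edge set; see [H, Lemma 2.1].

**(G)** For finite $\Lambda$, let $E_\Lambda$ be the event that no arrow enters $\Lambda$ from outside. Under $\mathbb P(\cdot\mid E_\Lambda)$, the arrows on $\Lambda$ form a uniform acyclic assignment, independent of the other arrows. Let $q(\Lambda)$ be the $\mathbb P$-probability of $E_\Lambda$ together with one specified such assignment. If $o\in\Lambda$, then $E_\Lambda$ together with a specified acyclic assignment on $\Lambda\setminus\{o\}$ has $\mathbb P^o$-probability $q(\Lambda)/R^G(o,\infty)$.

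To see (G), note that on $E_\Lambda$ no cycle can meet both $\Lambda$ and its complement. So in finite volume the count of assignments factorizes. The ratio of the two normalizing constants is $R^G(o,V\setminus V_N)$, by Kirchhoff's formula. All the events involved are local, so these identities pass to the limit.

### Random walk estimates

In the rest of this section and in Sections 4–7, $G$ has bounded degree and satisfies $(\mathrm U_d)$ for some $d>4$. Constants $c,C$ depend only on $G$ and $d$.

By [HS, Theorem 2.1], $p_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t}$. Hence
$$g(x,y):=\sum_{t\ge0}p_t(x,y)\le C(1+|x-y|)^{2-d}.\tag{1}$$
If $(\mathrm V_d)$ also holds, summing over $y$ and using the strong Markov property gives
$$P_x\Big(\max_{j\le t}|X_j-x|\ge r\Big)\le Ce^{-cr^2/t}.\tag{2}$$

Hutchcroft [H, Theorems 1.2 and 7.1] proved that on a bounded-degree graph with $\sum_t(t+1)\sup_{x,y}p_t(x,y)<\infty$, all pasts in the WSF are finite almost surely, and
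$$\sup_z\mathbb P^z(S_z\text{ has a vertex of depth}\ge n)\le C/n.\tag{3}$$

### Path weights

For a finite path $\omega$, let $p(\omega)$ be the product of its transition probabilities. For a self-avoiding path $\eta=(\eta_0,\dots,\eta_k)$, put
$$w(\eta)=\sum_{\omega:\,\mathrm{LE}(\omega)=\eta}p(\omega)=p(\eta)\prod_{j=0}^kg_{\{\eta_0,\dots,\eta_{j-1}\}}(\eta_j,\eta_j).\tag{4}$$
Here LE denotes loop erasure and $g_Z$ is the Green function killed on $Z$. By Cramer's rule the product is a determinant, so it does not depend on the order of the vertices. The same holds for a walk with killing; see [LL, Chapter 9]. It follows that
$$\mathbb P(\gamma[0,k]=\eta)\le w(\eta),\qquad w(\eta\oplus\eta')\le w(\eta)w(\eta'),\tag{5}$$
and that reversing $\eta$ changes $w(\eta)$ by a bounded factor.

Define
$$c_k(z)=\sum_{\eta_0=z,\ |\eta|=k}w(\eta)=E_z\#\{t:|\mathrm{LE}(X[0,t])|=k\}.$$
Then
$$\mathbb E^z\#\{v\in S_z\text{ of depth }k\}\le Cc_k(z),\qquad\sum_{k\le n}c_k(z)\le C(n+1).\tag{6}$$
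The first bound follows from Wilson's algorithm and reversal.

For the second, let $t_n$ be the last time $X$ visits the $n$th vertex of $\mathrm{LE}(X)$. Given $\mathrm{LE}(X)$, the loop erased at a given vertex equals $\omega$ with probability at most $p(\omega)$. Since $d>4$, this gives $E[t_n+1]\le C(n+1)$. After time $t_n$ the loop erasure always has length greater than $n$, which proves (6).

On transitive graphs, [LPS, Proposition 2.8] gives the stronger bound
$$c_k(z)\le\sum_t(t+1)p_t(o,o)<\infty.\tag{7}$$

Finally, under $(\mathrm V_d)$, the bound on $E[t_{2n}]$ and (2) with $t=\lambda n$ give
$$\mathbb P\big(\gamma[0,2n]\not\subset B(o,\lambda\sqrt n)\big)\le C/\lambda\qquad(n,\lambda\ge1).\tag{8}$$

## 3. Proof of Theorem 4

If $G$ is recurrent, then $\overline F=G$ and the result is classical. Assume that $G$ is transient.

By [LPS, Theorem 1.5], sampling independent *free* spanning forests in the components of $\overline F$ gives a forest with the law of $F$, and this forest is connected within each component. It therefore has the same induced components as $F$. So, given $\overline F$, the unoriented forest $F$ is the free spanning forest of $\overline F$.

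On a connected graph, let $\bigstar$ be the $\ell^2$-closure of the gradients of finitely supported functions. Let $i^e$ be the free unit current between the endpoints of an edge $e$. The wired unit current is the projection of $i^e$ onto $\bigstar$. By [BLPS, Theorem 7.3], the following are equivalent:

- the free and wired forests agree;
- all harmonic functions of finite energy are constant;
- $i^e\in\bigstar$ for every edge $e$.

Fix an edge $e=(a,b)$ of $G$. We verify the last condition in $\overline F$, on the event $e\in\overline F$.

**Step 1: a potential for $i^e$.** Let $\sigma=\mathbf 1_{\mathrm{Past}(a)}$ if $F$ contains the arrow $a\to b$. Let $\sigma=-\mathbf 1_{\mathrm{Past}(b)}$ if it contains $b\to a$, and let $\sigma=0$ otherwise. Put $v=\mathbb E[\sigma\mid\overline F]$.

For an edge $(x,y)$ of $\overline F$, the difference $\sigma(x)-\sigma(y)$ is the signed number of crossings of $e$ by the tree path from $x$ to $y$. For a uniform spanning tree of a finite graph, Kirchhoff's theorem and reciprocity show that the mean of this number is $i^e(x,y)$.

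Now exhaust the component by finite connected subgraphs. Its free forest is connected, so the law of the path from $x$ to $y$ converges in total variation. Hence $\nabla v=i^e$ on this component. In particular, $v$ has finite energy there.

Let $h(x)$ be the probability that the walk on $G$ from $x$ hits $\{a,b\}$. Starting Wilson's algorithm at $x$ gives
$$\mathbb E[v(x)^2]\le\mathbb P(\sigma(x)\ne0)\le h(x).\tag{9}$$

**Step 2: cutoffs.** We construct deterministic, finitely supported functions $\chi_k:V\to[0,1]$ such that $\chi_k\to1$ pointwise and
$$\mathcal D(\chi_k):=\sum_{\{x,y\}\in E}\min\{h(x),h(y)\}\,(\chi_k(x)-\chi_k(y))^2\longrightarrow0.\tag{10}$$

For $0<\epsilon<1$, let $\varphi(t)$ be $\log(t/\epsilon^2)/\log(1/\epsilon)$ truncated to $[0,1]$. Put $\Phi(t)=\int_0^tu\varphi'(u)^2\,du$, so that $\Phi(1)=1/\log(1/\epsilon)$. By Cauchy–Schwarz,
$$s(\varphi(t)-\varphi(s))^2\le(t-s)(\Phi(t)-\Phi(s))\qquad(0\le s\le t).$$

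Let $h_N(x)$ be the probability of hitting $\{a,b\}$ before leaving $V_N$. Then $h_N\uparrow h$ and $\mathcal E_G(h_N)\le\deg a+\deg b$. Summation by parts gives
$$\sum_E\nabla h_N\,\nabla(\Phi\circ h_N)=\Phi(1)\,\mathcal E_G(h_N).$$
All summands are nonnegative, so Fatou's lemma yields
$$\mathcal D(\varphi\circ h)\le\frac{\deg a+\deg b}{\log(1/\epsilon)}.$$

The functions $\varphi\circ h_N$ have finite support and bounded energy, and they converge pointwise to $\varphi\circ h$. By Mazur's lemma, convex combinations of them converge to $\varphi\circ h$ both pointwise and in energy. Since $\mathcal D\le\mathcal E_G$, and $\varphi\circ h\to1$ pointwise as $\epsilon\to0$, a diagonal choice gives (10).

**Step 3: approximation.** Label the endpoints of each edge so that $h(x)\le h(y)$. Then
$$\nabla(v\chi_k-v)(x,y)=(\chi_k(y)-1)\nabla v(x,y)+v(x)\nabla\chi_k(x,y).$$
On the component of $e$, the first term tends to zero in $\ell^2$ by dominated convergence. By (9), the expected squared norm of the second term is at most $\mathcal D(\chi_k)$. So $\nabla(v\chi_k)\to i^e$ in $\ell^2$ almost surely along a subsequence. Thus $i^e\in\bigstar$. As there are countably many edges, Theorem 4 follows. ∎

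## 4. Recurrence and lower bounds on resistance

Fix a finite set $W\subset V$. Let $\Gamma$ be the union of the rays from $W$, and let $H$ be the subgraph induced by the union of the trees meeting $W$. Let $\mathcal G$ be the $\sigma$-field generated by $H$ and these rays.

For $x\in H$, let $\pi(x)$ be the first vertex of $\Gamma$ on the forward path of $x$. The fibres of $\pi$ are finite, because pasts are finite. The next lemma extends the trace representation of [LLP]. We write $\tau_\Gamma$ for the hitting time of $\Gamma$ and $\tau_\Gamma^+$ for the first positive time in $\Gamma$.

**Lemma 5.** Almost surely, for all $x\in H$ and $z\in\Gamma$,
$$\mathbb P(\pi(x)=z\mid\mathcal G)=P^H_x(\tau_\Gamma<\infty,\ X_{\tau_\Gamma}=z).$$
In particular, the walk on $H$ hits $\Gamma$ almost surely.

*Proof.* Call the left side $f_z(x)$. It equals $\mathbf 1_z$ on $\Gamma$. It tends to zero at infinity, because $\pi^{-1}(z)$ is finite. By optional stopping, it suffices to show that $f_z$ is harmonic on $H\setminus\Gamma$.

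Condition on all arrows except the one at $x$. This determines $\Lambda=\mathrm{Past}(x)$. Suppose that $\Lambda\cap W=\varnothing$, which means $x\notin\Gamma$. Then the rays, the set $H\setminus\Lambda$, and the values of $\pi$ on that set are also determined.

By (G), conditionally on $x\in H$, the arrow at $x$ points to a uniform neighbour in $H\setminus\Lambda$. All these choices give the same $H$. Neighbours $y\in\Lambda$ have $\pi(y)=\pi(x)$. Therefore
$$\sum_{y\sim x,\ y\in H}\big(\mathbf 1\{\pi(y)=z\}-\mathbf 1\{\pi(x)=z\}\big)$$
has conditional mean zero. Averaging given $\mathcal G$ proves harmonicity. ∎

The walk on $H$, watched on $\Gamma$, is thus the network walk with the symmetric conductances
$$a(z,z')=\deg_H(z)P^H_z(X_{\tau^+_\Gamma}=z')=\mathbb E\big[\#\{y\sim z:y\in H,\ \pi(y)=z'\}\mid\mathcal G\big].$$
By (W),
$$\mathbb E[a(z,z')\mid\text{rays}]=\deg_G(z)P^G_z(\tau_\Gamma^+<\infty,\ X_{\tau^+_\Gamma}=z')\le Cg(z,z').\tag{11}$$

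Let $\varphi:\Gamma\to[0,1]$ have finite support, and put $f=\sum_z\varphi(z)f_z$. Then $f$ extends $\varphi$, tends to zero at infinity, and satisfies
$$\mathcal E_H(f)\le\mathcal E_a(\varphi):=\tfrac12\sum_{z,z'}a(z,z')(\varphi(z)-\varphi(z'))^2.\tag{12}$$
Indeed, $(f-\epsilon)_+$ has finite support, so summation by parts gives
$$\mathcal E_H((f-\epsilon)_+)\le\sum_{E(H)}\nabla(f-\epsilon)_+\nabla f=\sum_z(\varphi(z)-\epsilon)_+\sum_{z'}a(z,z')(\varphi(z)-\varphi(z')).$$
Letting $\epsilon\downarrow0$ proves (12).

**Proof of Theorem 1(a).** Generate the rays from independent infinite walks $X^u$, $u\in W$. For each $z\in\Gamma$, choose a walk and a time $t(z)$ at which that walk visits $z$, with $t(z)=0$ for $z\in W$.

For $s<t$ and $u,u'\in W$,
$$\mathbb E\,g(X^u_t,X^{u'}_s)\le C\sum_{k\ge t-s}\sup_{x,y}p_k(x,y)\le C(t-s)^{1-d/2}.$$
For $u=u'$ this is the Markov property. For $u\ne u'$, reversibility bounds the left side by $C\sum_{k\ge s+t}p_k(u,u')$.

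Let $\psi:\mathbb N_0\to[0,1]$ satisfy $\psi(0)=1$ and vanish on $[n,\infty)$. Put $\varphi(z)=\psi(t(z))$. Given the rays, the rest of the forest is independent of the walks. So (11) gives
$$\mathbb E\,\mathcal E_a(\varphi)\le C|W|^2\sum_{s<n}\sum_{k\ge1}k^{1-d/2}(\psi(s)-\psi(s+k))^2.\tag{13}$$

For $d=6$, take $\psi(t)=\big(1-\log(1+t)/\log(1+n)\big)_+$. Since
$$\sum_{k\ge1}k^{-2}\log^2\Big(1+\frac k{s+1}\Big)\le\frac C{s+1},$$
the right side of (13) is at most $C|W|^2/\log n$.

The functions $(f-\epsilon)_+/(1-\epsilon)$ have finite support and equal $1$ on $W$. By (12), the capacity of $W$ in $H$ therefore has mean at most $C|W|^2/\log n$ for every $n$. So this capacity vanishes almost surely. Every component of $H$ meets $W$, and hence is recurrent. There are countably many choices of $W$, which completes the proof. ∎

**Lower bounds in Theorem 3(a),(b).** Take $W=\{o\}$. For $i\ge1$, let $t(\gamma_i)$ be the last visit time $t_i$, which is at least $i$. Then $\varphi(o)=1$ and $\varphi(\gamma_n)=0$, so $1/R_n\le\mathcal E_a(\varphi)$.

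For $d=6$, this gives $\mathbb E[1/R_n]\le C/\log n$. For $d=7,8$, take $\psi(t)=(1-t/n)_+$ in (13):
$$\mathbb E[1/R_n]\le\frac Cn\sum_{k\ge1}k^{1-d/2}\min(k,n)^2\le\begin{cases}Cn^{-1/2},&d=7,\\ C(\log n)/n,&d=8.\end{cases}$$
For $d=5$, use $R_n\ge1/\deg(o)$. ∎

## 5. Hitting estimates

In this section and the next, assume both $(\mathrm U_d)$ and $(\mathrm V_d)$, with $d>4$.

**Proposition 6.** For all vertices $x,z$ and integers $r,s\ge1$,
$$\mathbb P^x(S_x\text{ reaches distance }r\text{ from }x)\le Cr^{-2},\tag{14}$$
$$\mathbb P^x(S_x\cap B(z,s)\ne\varnothing)\le Cs^{d-4}|x-z|^{2-d}\qquad\text{if }|x-z|\ge8s.\tag{15}$$

On $\mathbb Z^d$, (14) is due to Hutchcroft [H].

*Proof.* **Step 1: a telescoping inequality.** Fix a set $A\not\ni x$ and a function $\kappa:V\to[0,1]$ equal to $1$ on $A$. Think of $\kappa$ as a killing probability. Put $\Pi=\prod_{t<\tau_x}(1-\kappa(X_t))$, and define
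$$u(v)=\mathbb P^v(S_v\cap A\ne\varnothing),\qquad h(v)=E_v[\Pi;\tau_x<\infty],$$
$$\epsilon(v)=\sum_{\omega:\,v\to v}p(\omega)\min\Big\{1,\sum_{t=0}^{|\omega|}\kappa(\omega_t)\Big\}.$$
The last sum includes the loop of length zero.

For a self-avoiding path $\eta$ from $v$ to $x$, let
$$m(\eta)=E_v\big[\Pi\mid\tau_x<\infty,\ \mathrm{LE}(X[0,\tau_x])=\eta\big].$$
This equals $1$ if $v=x$, and $0$ if $v\in A$.

For $v\ne x$, let $\eta'$ be $\eta$ with its first vertex removed. Apply (4) to the walk stopped at $x$, with and without killing, listing the vertices in reverse order. This gives
$$m(\eta)=m(\eta')\,\frac{(1-\kappa(v))\,g^\kappa_{\eta'}(v,v)}{g_{\eta'}(v,v)},$$
where $g^\kappa$ denotes the Green function with killing. The denominator is at least $1$. Expanding in loops shows that it exceeds the numerator by at most $\epsilon(v)$. Hence $m(\eta')-m(\eta)\le\epsilon(v)m(\eta')$.

Write $\eta_v$ for the forward path of $v\in S_x$. If $v_0\in A\cap S_x$, telescoping along $\eta_{v_0}$ gives
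$$1\le\sum_{v\in\eta_{v_0}\setminus\{x\}}\epsilon(v)\,m(\eta_v').$$
Every $v$ in this sum has a past that meets $A$. Given $\eta_v$, that event has probability at most $u(v)$, by (W) and (M). Also $m\le1$, and $\mathbb E^x[m(\eta_y);y\in S_x]=h(y)$. So for every $n\le\infty$,
$$\mathbb P^x(A\cap S_x\text{ has a vertex of depth}\le n)\le\sum_{v\ne x}\epsilon(v)u(v)\min\Big\{\sum_{y\sim v}h(y),\ \mathbb P^x(v\in S_x\text{ with depth}\le n)\Big\}.\tag{16}$$

**Step 2: choice of killing.** Let $\delta(v)=1+\mathrm{dist}(v,A)$. Take an integer $s$ with $1\le s<\delta(x)$ and a large number $K$. Set
$$\kappa(v)=\min\{1,K\delta(v)^{-2}\}\,\mathbf 1\{\delta(v)\le s\}.$$
In Steps 2 and 3, the constants $c,C$ do not depend on $K$.

On loops from $v$ that stay within distance $\delta(v)/2$, we have $\kappa\le4K\delta(v)^{-2}$. The other loops have total weight at most $C\delta(v)^{2-d}$, by (1). Since $\sum_t(t+1)p_t(v,v)\le C$,
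$$\epsilon(v)\le CK\delta(v)^{-2}.\tag{17}$$

Suppose $2\ell\le s$. To pass from $\{\delta=\ell\}$ to $\{\delta=2\ell\}$, the walk must travel distance $\ell$. Meanwhile it is killed with probability at least $\min\{1,K/(4\ell^2)\}$ per step. By (2) with $t=\ell^2/\sqrt K$, it survives this passage with probability at most $\theta_K:=Ce^{-c\sqrt K}$.

Take $K$ large enough that $\theta_K\le1/16$. Iterating over successive doublings gives
$$h(y)\le C\theta_K\Big(\frac{\delta(y)}s\Big)^4\sup_{\delta(v)=s}g(v,x)\qquad\text{if }\delta(y)\le s/2.\tag{18}$$

**Step 3: proof of (14).** Let $Q(r)$ be the supremum over $x$ of the left side of (14). We prove $Q(r)\le Mr^{-2}$ by induction on $r$. Take $K\ge32$ and $M\ge K^2$, so that the claim is trivial for $r\le K$.

For $r>K$, take
$$A=\{v:|v-x|\ge r\},\qquad s=\lfloor r/2\rfloor,\qquad n=\lceil r^2/K^2\rceil.$$
Since $h=0$ on $A$, only vertices $v\in B(x,r)$ contribute to (16).

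If $\delta(v)\le s/2-1$, the induction hypothesis gives $u(v)\le4M\delta(v)^{-2}$. By (17), (18) and (1), the term of $v$ is at most $CK\theta_KMr^{-2-d}$. By $(\mathrm V_d)$, these terms sum to at most $CK\theta_KMr^{-2}$.

For the remaining $v$, we have $u(v)\le Q(\lceil r/8\rceil)$, and so $\epsilon(v)u(v)\le CKMr^{-4}$. By (6), these terms sum to at most $CKMr^{-4}(n+1)\le CK^{-1}Mr^{-2}$.

Using (3) for depths greater than $n$, we obtain
$$r^2Q(r)\le CK^2+C(K\theta_K+K^{-1})M.$$
This is at most $M$ if we choose first $K$ and then $M$ large enough.

**Step 4: proof of (15).** Keep $K$ fixed. Take $A=B(z,s)$ and $n=\infty$, and put $r=|x-z|$. The function $\kappa$ is supported in $B(z,2s)$. By (14), $u(v)\le C\delta(v)^{-2}$.

For $v\in B(z,4s)$,
$$\sum_{y\sim v}h(y)\le C(\delta(v)/s)^4r^{2-d}.$$
This follows from (18) when $\delta(y)\le s/2$, and from (1) otherwise. So these vertices contribute at most $Cs^{d-4}r^{2-d}$ to (16).

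For $v\notin B(z,4s)$, a loop contributes to $\epsilon(v)$ only if it hits $B(z,2s)$. Thus
$$\epsilon(v)\le C\min\{1,s^d|v-z|^{2-d}\}\,|v-z|^{2-d}\le Cs^{d-4}|v-z|^{2-d-\beta},$$
where $\beta=(d-2)(d-4)/d>0$. Here we used $\min\{1,t\}\le t^{(d-4)/d}$. These vertices contribute at most
$$Cs^{d-4}\sum_{v\ne z}|v-z|^{-d-\beta}(1+|v-x|)^{2-d}\le Cs^{d-4}r^{2-d}.$$
For the last bound, split the sum at $|v-x|=r/2$ and use $(\mathrm V_d)$. ∎

Put
$$b(r)=\sum_{j\ge0:\ 2^j\le r}2^{j(d-6)}.$$
Write $S\sim S'$ if an edge of $G$ joins $S$ to $S'$.

**Lemma 7.** For every set $Z$ and all distinct $x,y\in Z$,
$$\mathbb P^Z(S_x\sim S_y)\le C|x-y|^{2-d}\,b(|x-y|).$$

*Proof.* We first show that for finite sets $A\subset A'$ containing neither $x$ nor $y$,
$$\mathbb P^Z(S_x\text{ meets }A,\ S_y\text{ meets }A')\le2\,\mathbb P^x(S_x\text{ meets }A)\,\mathbb P^y(S_y\text{ meets }A').\tag{19}$$
Reveal the forward paths of the vertices of $A$ in order, until one ends at $x$ or $y$. On the event in (19), this must happen. At that moment nothing has been attached to the other of the two roots.

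By (M), the probability of stopping at $x$ is at most $\mathbb P^x(S_x\text{ meets }A)$. By (W) and (M), the conditional probability that $S_y$ then meets $A'$ is at most $\mathbb P^y(S_y\text{ meets }A')$. Stopping at $y$ gives the same product, because $A\subset A'$. This proves (19).

Let $r=|x-y|$. We may assume $r\ge32$. Measure the radius of each tree from its root, in the metric of $G$. By symmetry, suppose that the radius $\rho$ of $S_x$ is at most that of $S_y$. There are three cases.

- If $\rho=0$, adjacency forces $S_y$ to meet $B(x,1)$. This has probability at most $Cr^{2-d}$.
- If $s\le\rho<2s$ for some $s=2^j\le r/16$, then $S_x$ meets the sphere of radius $s$ about $x$, and $S_y$ meets $B(x,2s)$. By (19) and Proposition 6, this has probability at most $Cs^{d-6}r^{2-d}$.
- Otherwise, both trees meet the union of the spheres of radius $\lfloor r/16\rfloor$ about $x$ and $y$. By (19) and (14), this has probability at most $Cr^{-4}=Cr^{d-6}r^{2-d}$.

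Summing these bounds proves the lemma. ∎

## 6. Transience and upper bounds on resistance

The vertex $\gamma_n$ is not determined by $H_o$, so resampling the whole tree would lose track of it. We resample only the part of the tree between two ray vertices.

**Proposition 8.** For $n\ge0$ and $\rho\ge1$,
$$\mathbb E\sum_{m>n}R^{H_o}(\gamma_n,\gamma_m)\,\mathbf 1\{|\gamma_m-\gamma_n|\le\rho\}\le Cc_n(o)\,\rho^2\,b(\rho).$$

*Proof.* Fix distinct vertices $x,y$, with $x=o$ if $n=0$. Let $D$ be the event that $\gamma_n=x$ and that $y$ occurs later on $\gamma$. Partition $D$ according to the finite sets
$$\Lambda=\mathrm{Past}(y),\qquad\Lambda_0=\mathrm{Past}(\gamma_{n-1}),\qquad\Lambda_1=\Lambda\setminus\Lambda_0,$$
where $\Lambda_0=\varnothing$ if $n=0$. Each part is described by $E_\Lambda$ and three separate choices:

1. a tree of arrows on $\Lambda_0$ whose only exiting arrow points to $x$, such that $o$ reaches $x$ in $n$ steps (nothing is chosen if $n=0$);
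2. a spanning tree of $G[\Lambda_1]$, directed to $y$;
3. an arrow from $y$ to the complement of $\Lambda$.

Let $N$ count the joint choices in items 1 and 3, and let $N_1$ count those in item 2. We may assume that $G[\Lambda_1]$ is connected. Let $N_2$ count its spanning forests with exactly two trees, one containing $x$ and the other containing $y$. By Rayleigh monotonicity and Kirchhoff's formula,
$$R^{H_o}(x,y)\le R^{G[\Lambda_1]}(x,y)=N_2/N_1.$$
By (G), this part contributes at most $NN_2\,q(\Lambda)$ to $\mathbb E[R^{H_o}(x,y);D]$.

Now replace the tree in item 2 by such a two-tree forest, directed to $x$ and $y$. Then reverse the $n$ arrows from $o$ to $x$. The result is an acyclic assignment on $\Lambda\setminus\{o\}$.

On $E_\Lambda$, any forest rooted at $o$ that extends this assignment satisfies
$$D'=\{x\in S_o\text{ has depth }n,\quad y\notin S_o,\quad\mathrm{Past}(x)\sim\mathrm{Past}(y)\}.$$
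Adjacency holds because the two pasts partition the connected set $\Lambda_1$.

From the new forest we recover $\Lambda_1=\mathrm{Past}(x)\cup\mathrm{Past}(y)$ and $\Lambda_0=S_o\setminus\mathrm{Past}(x)$, and hence all the choices made. So different choices give disjoint subevents of $D'$. By (G),
$$\mathbb E[R^{H_o}(x,y);D]\le R^G(o,\infty)\,\mathbb P^o(D').$$

Under $\mathbb P^o$, reveal the forward paths of $x$ and $y$. On $D'$ they are disjoint. By (W) and Lemma 7,
$$\mathbb P^o(D')\le C\,\mathbb P^o(x\in S_o\text{ has depth }n)\,|x-y|^{2-d}\,b(|x-y|).$$
Sum over $y\in B(x,\rho)$ using $(\mathrm V_d)$, and then over $x$ using (6). ∎

**Proof of Theorem 1(b).** For $d<6$, the function $b$ is bounded. Apply Proposition 8 at index $0$ with $\rho=\lambda\sqrt n$. By (8) and Markov's inequality,
$$\mathbb P\Big(\min_{n<m\le2n}R_m>\lambda^3\Big)\le C/\lambda\qquad\text{for all }n.$$
If $H_o$ is recurrent, then $R_m\to\infty$, because $\gamma$ leaves every finite set. By Fatou's lemma, $\mathbb P(H_o\text{ is recurrent})\le C/\lambda$ for every $\lambda$. This holds for every $o$. ∎

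**Upper bounds in Theorem 3(a).** Resistance is a metric, so
$$R_n\le\frac1n\sum_{m=n+1}^{2n}\big(R^{H_o}(o,\gamma_m)+R^{H_o}(\gamma_n,\gamma_m)\big).$$
Apply Proposition 8 at indices $0$ and $n$, and use (7):
$$\mathbb E\big[R_n;\ \gamma[0,2n]\subset B(o,\lambda\sqrt n)\big]\le C\lambda^2\,b(2\lambda\sqrt n).$$
For fixed $\lambda$, the right side has order $1$, $\log n$ and $\sqrt n$ when $d=5,6,7$. Tightness follows from (8). ∎

## 7. Growth degree at least eight

Let $G$ be transitive. Take $W=\{o\}$ in Section 4, so that $H=H_o$, and identify $\gamma_i$ with $i$. Under $(\mathrm U_d)$,
$$\mathbb E\,a(i,j)\le C(j-i)^{1-d/2}\qquad(i<j).\tag{20}$$
This follows from the loop count of [LPS, LLP], which we include for completeness.

Put $k=j-i$. By (11), (5) and (7), the left side is at most $C\sum p(\omega)p(\xi)$. Here $\omega$ starts at a fixed vertex and has a loop erasure of length $k$. The path $\xi$ returns from the end of $\omega$ to its start, and the interior of $\xi$ avoids $\mathrm{LE}(\omega)$.

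The loop $\omega\oplus\xi$ determines the pair. Indeed, $|\omega|$ is the last time before the end of the loop at which the loop erasure has length $k$. So the sum is at most $\sum_{t>k}p_t(o,o)$, which proves (20).

**Upper bound in Theorem 3(b).** Let $G=\mathbb Z^8$. We use the bound $\mathbb E\mathcal R_r\le Cr^2/\log r$ of [LLP, §1.2].

For $I\subset\mathbb N$, let $\mathcal C(I)$ be the effective conductance from $0$ to $I$ in the network $a$. Since $H$ is recurrent, the escape-probability formula shows that $\mathcal C(I)$ is also the conductance in $H$ from $o$ to $\{\gamma_i:i\in I\}$.

Fix $\lambda\ge2$ and put $r=\lceil\lambda\sqrt n\rceil$. By (8), (W), (M) and (14),
$$\mathbb P\big(\mathrm{Past}(\gamma_{n-1})\not\subset B(o,r)\big)\le C/\lambda+Cn/r^2\le C/\lambda.$$

Let $\varphi$ be the unit voltage between $0$ and $[n,\infty)$, and let $f$ be its extension from Section 4. Outside $B(o,r)$,
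$$f\le\mathbb P\big(\mathrm{Past}(\gamma_{n-1})\not\subset B(o,r)\mid\mathcal G\big).$$
The right side is at most $1/2$ with probability at least $1-C/\lambda$. In that case, the test function $(2f-1)_+$ and (12) give $1/\mathcal R_r\le4\,\mathcal C([n,\infty))$. By Markov's inequality for $\mathcal R_r$, with probability at least $1-C/\lambda$,
$$\mathcal C([n,\infty))\ge\frac{\log n}{4\lambda^3n}.$$

Put $L=\lceil\lambda^4n/\log n\rceil$ and $J=\sum_{i<n,\ j>n+L}a(i,j)$. By (20), $\mathbb EJ\le C/L$. Take the unit voltage between $0$ and $[n,n+L]$, and set it to zero beyond $n+L$. This shows that
$$\mathcal C([n,\infty))\le\mathcal C([n,n+L])+J.$$
Hence $\mathcal C([n,n+L])\ge(\log n)/(8\lambda^3n)$ with probability at least $1-C/\lambda$.

Finally, suppose $\mathcal E_H(v)\le1$. By Cauchy–Schwarz along the ray, the function $(|v-v(\gamma_n)|-\sqrt L)_+$ vanishes on $\gamma[n,n+L]$. Its energy is at most $1$. Therefore
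$$|v(o)-v(\gamma_n)|\le\sqrt L+\mathcal C([n,n+L])^{-1/2}.$$
Taking the supremum over $v$ gives $R_n\le C\lambda^4n/\log n$ with probability at least $1-C/\lambda$. ∎

**Proof of Theorem 3(c).** The unimodular case is [LPS, Theorem 4.3]. A nonunimodular transitive graph is nonamenable [LP, Proposition 8.14]. So we may assume that $(\mathrm U_d)$ holds for every finite $d$ and that the walk has positive speed.

Put
$$N_i=\sum_{y\sim\gamma_i,\ y\in H}(\pi(y)-i)_+^2,\qquad Y_i=\mathbb E[N_i\mid\mathcal G]=\sum_{j>i}a(i,j)(j-i)^2.$$
The test function $(1-i/n)_+$ in (12) gives $1/R_n\le n^{-2}\sum_{i<n}Y_i$. Since $Y_i\ge0$, it suffices to prove that $\sum_{i<n}Y_i=O(n)$ almost surely along $n=2^k$.

We first control the fluctuations given $\gamma$. By (20), $\sup_i\mathbb EN_i^4<\infty$. For $i\le j$, generate one summand of $N_i$ and one of $N_j$ by Wilson's algorithm, using independent walks. Unless these walks intersect, the two summands agree with conditionally independent copies.

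Given $\gamma$, the intersection probability is at most $C\sum_u(u+1)p_u(\gamma_j,\gamma_i)$. By (5) and (7), its mean is at most
$$C\sum_{t\ge j-i}\sum_{u\ge0}(u+1)p_{t+u}(o,o)\le C(1+j-i)^{-4}.$$
Hölder's inequality gives $\mathbb E\operatorname{Cov}(N_i,N_j\mid\gamma)\le C(1+j-i)^{-2}$. By conditional Jensen,
$$\mathbb E\Big(\sum_{i<n}\big(Y_i-\mathbb E[Y_i\mid\gamma]\big)\Big)^2\le Cn.$$
By Borel–Cantelli, the sum inside the square is $o(n)$ almost surely along $n=2^k$.

It remains to bound the conditional means. Write $\gamma=\mathrm{LE}(X)$, with last visit times $t_i$. Since $t_j-t_i\ge j-i$, (11) gives
$$\mathbb E[Y_i\mid\gamma]\le CU_{t_i},\qquad U_t=\sum_{u\ge1}u^2g(X_{t+u},X_t).$$
The sequence $(U_t)$ is integrable. It is stationary by transitivity and the Markov property. Positive speed and $|X_{t_n}-o|\le n$ imply $t_n=O(n)$. Birkhoff's theorem now gives $\sum_{t\le t_n}U_t=O(n)$ almost surely. ∎

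## References

[BGL] I. Benjamini, O. Gurel-Gurevich and R. Lyons, Recurrence of random walk traces, *Ann. Probab.* 35 (2007).

[BKPS] I. Benjamini, H. Kesten, Y. Peres and O. Schramm, Geometry of the uniform spanning forest: transitions in dimensions 4, 8, 12, …, *Ann. of Math.* 160 (2004).

[BLPS] I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Uniform spanning forests, *Ann. Probab.* 29 (2001).

[H] T. Hutchcroft, Universality of high-dimensional spanning forests and sandpiles, *Probab. Theory Related Fields* 176 (2020); arXiv:1804.04120.

[HS] W. Hebisch and L. Saloff-Coste, Gaussian estimates for Markov chains and random walks on groups, *Ann. Probab.* 21 (1993).

[LL] G. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.

[LLP] X. Li, R. Liu and Y. Peres, Random walk on an induced component of the uniform spanning forest, preprint, arXiv:2611.34095 (2026).

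[LP] R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.

[LPS] R. Lyons, Y. Peres and X. Sun, Induced graphs of uniform spanning forests, *Ann. Inst. H. Poincaré Probab. Statist.* 56 (2020), 2732–2744; arXiv:1812.03127.
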